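\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{palatino}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\OVA}{O_{\rm value}}
\newcommand{\OED}{O_{\rm edge}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cd}{\operatorname{codeg}}

\title{Sublinear Time Hypergraph Sparsification\\ via a Spanning Tree and Greedy Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cut sparsifier of a hypergraph is a small reweighted set of its hyperedges in which every cut keeps its value up to a factor of $1\pm\eps$. Chen, Khanna, and Nagda (2021) proved that one can be found without reading the hypergraph. With one oracle that reports the size of a cut and another that samples a hyperedge from a cut, they obtain a sparsifier with $\tilde O(n/\eps^2)$ hyperedges in $O(n^{10}/\eps^7)$ time, where $n$ is the number of vertices. Their proof introduces pseudo cuts and pseudo strengths, and it relies on submodular function minimization and two earlier sparsification theorems.

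We give a short proof that uses none of these. An exchange argument shows that it suffices to sample from the $n-1$ cuts defined by one maximum spanning tree. We then shrink the sample by setting aside greedy bases of a vector space and discarding half of the other hyperedges at random. The proof needs only textbook facts, and it gives $O(n\log n/\eps^2)$ hyperedges in $\tilde O(n^6/\eps^2)$ time.
\end{abstract}

\section{Introduction}

An algorithm that depends only on the cuts of a graph can be run on any smaller graph with nearly the same cuts. Bencz\'ur and Karger~\cite{BK96} proved that such a graph always exists: on $n$ vertices, $O(n\log n/\eps^2)$ reweighted edges are enough to reproduce every cut up to a factor of $1\pm\eps$. The saving is larger still for hypergraphs, where the number $m$ of hyperedges may be exponential in $n$.

Kogan and Krauthgamer~\cite{KK15} obtained sparsifiers with $O(n(r+\log n)/\eps^2)$ hyperedges when every hyperedge has at most $r$ vertices. Chen, Khanna, and Nagda~\cite{CKN20} removed the dependence on $r$, with running time $\tilde O(mn+n^{10}/\eps^7)$. Near-linear size has since been obtained in other ways: through chaining, by Lee~\cite{Lee23} and by Jambulapati, Liu, and Sidford~\cite{JLS23}; through quotients of polymatroids, by Quanrud~\cite{Qua24}; and through linear codes, by Khanna, Putterman, and Sudan~\cite{KPS24,KPS25}. All of these constructions start from the full list of hyperedges.

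Chen, Khanna, and Nagda~\cite{CKN21} showed that two oracles can replace this list. Given a set $S$ of vertices, $\OVA$ reports how many hyperedges cross the cut $(S,\bar S)$, and $\OED$ returns one of them uniformly at random. Their main theorem is that these oracles suffice to construct a sparsifier with $\tilde O(n/\eps^2)$ hyperedges in $O(n^{10}/\eps^7)$ time. We give an elementary proof of that theorem, with a better running time.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given $0<\eps<1$ and access to an unweighted $n$-vertex hypergraph $H$ through $\OVA$ and $\OED$, outputs $O(n\log n/\eps^2)$ weighted hyperedges that form a $(1\pm\eps)$-approximate cut sparsifier of $H$ with probability $1-O(n^{-4})$. Whatever the number of hyperedges in $H$, it makes $O(n^2)$ calls to $\OVA$ and $O(n^4/\eps^2)$ calls to $\OED$, and runs in $O(n^6\eps^{-2}\log(n/\eps))$ time.
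\end{theorem}

The proof in~\cite{CKN21}, which is the only earlier one we know of, has two stages. The first uses the oracles to reach polynomial size. It aims to sample hyperedges according to their strengths, so that the theorem of~\cite{KK15} applies. Strengths are defined through induced subhypergraphs, whose cuts $\OVA$ cannot evaluate. The authors therefore define a pseudo cut function, prove it submodular, split the vertex set recursively by submodular minimization~\cite{LSW15}, and compare the resulting pseudo strengths both with the true strengths and with the cuts that are sampled. The second stage reaches near-linear size by invoking the main theorem of~\cite{CKN20}.

We keep the two stages and prove each one directly. In the first stage we can afford a union bound over all $2^n$ cuts, so strengths are unnecessary. All that matters is that no single sample is heavy compared with a cut that it crosses. We estimate the co-degree of each pair of vertices from three cut values and take a maximum spanning tree of the estimates. A hyperedge that crosses a cut of size $\mu$ then also crosses one of the $n-1$ tree cuts of size at most $n^2\mu/2$ (Lemma~\ref{lem:tree}). So we sample from the tree cuts and apply the Chernoff bound. A reader who accepts~\cite{CKN20} as a black box, as the original proof does, obtains the original theorem at this point.

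The second stage removes that black box too. We represent hyperedges by vectors and set aside $k$ disjoint bases, chosen greedily from the heaviest hyperedge down. A cut with $c$ hyperedges meets a typical basis in $O(c/k)$ of them, and its values on one basis determine which of the remaining hyperedges cross it. This leaves few enough possibilities for a union bound, so we can discard a random half of the remaining hyperedges and repeat. The greedy order lets one argument cover all weights at once.

\medskip
\noindent{\bf Ideas from earlier work:}
The co-degree estimate~\eqref{eq:g} appears in~\cite{CKN21}, where it is used to simulate one oracle by others. Soma and Yoshida~\cite{SY19} sample hyperedges according to co-degrees. Bounding the share of a hyperedge in each cut and then taking a union bound over all cuts is standard importance sampling; see Kenneth and Krauthgamer~\cite{KK24}. Bencz\'ur and Karger~\cite{BK15} use a maximum spanning tree to estimate strengths within a polynomial factor, and their idea has been adapted to hypergraphs~\cite{CX17} and to cut queries in graphs~\cite{PRW22}. Here the tree instead supplies the cuts to sample from.

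The second stage is closest to the work of Khanna, Putterman, and Sudan. The vectors we use, and the plan of setting aside a few hyperedges so that the rest have few small cuts, are from~\cite{KPS24}. Removing spanning sets to make this plan efficient is from~\cite{KPS25}. Those papers count cuts by a contraction argument and lose further logarithmic factors, whereas we read the count off the bases. For graphs, the analogues of our bases are the forests of Nagamochi and Ibaraki~\cite{NI92} and the maximum spanning forest packings of Forster and de Vos~\cite{FV21}. Shrinking by a constant factor per round is also a known device~\cite{KX16}, as is letting the errors form a geometric series; see, for example,~\cite{RR26,BKMT26}.

\medskip
\noindent{\bf Organization:}
Section~\ref{sec:prelims} fixes notation and recalls two tail bounds. Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:weighted} treats weighted inputs, and Section~\ref{sec:conclusions} closes with a question.

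\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

A hypergraph $H=(V,E)$ has $n=|V|\ge2$ vertices. Its hyperedges, or \emph{edges} for short, are nonempty subsets of $V$, and parallel edges are allowed. For $S\subseteq V$, let $\delta(S)$ be the set of edges that \emph{cross} $S$, that is, meet both $S$ and $\bar S=V\setminus S$. The \emph{co-degree} $\cd(u,v)$ is the number of edges containing both $u$ and $v$. For a real function $w$ on edges and a set $F$ of edges, we write $w(F)=\sum_{e\in F}w(e)$. In an unweighted hypergraph every edge has weight $1$.

A \emph{$(1\pm\eps)$-approximate cut sparsifier} of $H$, or \emph{$(1\pm\eps)$-sparsifier}, is a reweighted collection of edges of $H$ in which the weight crossing each $S\subseteq V$ is between $1-\eps$ and $1+\eps$ times its value in $H$. The collection may repeat an edge, since repeats can be merged at the end by adding their weights. Calls to $\OED$ are independent. We charge $O(n)$ time for an oracle call and unit time for an arithmetic operation.

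\subsection{Tail Bounds}

\begin{lemma}[Chernoff bound]\label{lem:chernoff}
Let $X$ be a sum of independent random variables with values in $[0,\beta]$, and let $\mu=\mathbb{E}X$. For $0<\eps\le1$, we have $\Pr(|X-\mu|>\eps\mu)\le2\exp(-\eps^2\mu/(3\beta))$.
\end{lemma}

The second bound is a standard maximal form of Hoeffding's inequality.

\begin{lemma}\label{lem:walk}
Let $\sigma_1,\dots,\sigma_\ell$ be independent uniform signs, and let $\eta,h>0$. The probability that $|\sigma_1+\dots+\sigma_j|>\eta j+h$ for some $j$ is at most $2\exp(-2\eta h)$.
\end{lemma}

\begin{proof}
Since $\cosh(2\eta)\le\exp(2\eta^2)$, the sequence $\exp(2\eta(\sigma_1+\dots+\sigma_j-\eta j))$ is a nonnegative supermartingale that starts at $1$. By the maximal inequality, it ever exceeds $\exp(2\eta h)$ with probability at most $\exp(-2\eta h)$. The same holds with all signs reversed.
\end{proof}

\section{Cut Sparsification from the Two Oracles}\label{sec:main}

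We first find $n-1$ cuts using $\OVA$, and sample from them using $\OED$ to get a sparsifier of polynomial size. We then reduce its size with no further queries.

\subsection{Tree Cuts}

For distinct vertices $u$ and $v$, let
\[
g(u,v)=|\delta(\{u\})|+|\delta(\{v\})|-|\delta(\{u,v\})|.
\]
An edge contributes $1$ or $2$ to this quantity if it contains both $u$ and $v$, and contributes $0$ otherwise. Hence
\begin{equation}\label{eq:g}
\cd(u,v)\le g(u,v)\le 2\cd(u,v).
\end{equation}
Let $T$ be a maximum spanning tree of the complete graph on $V$ with weights $g$. For each edge $f$ of $T$, let $S_f$ be the vertex set of one of the two components of $T-f$. We call the sets $S_f$ the \emph{tree cuts}.

\begin{lemma}\label{lem:tree}
If an edge $e$ crosses a set $S$, then $e$ crosses a tree cut $S_f$ with $|\delta(S_f)|\le\frac{n^2}{2}|\delta(S)|$.
\end{lemma}

\begin{proof}
Take a path in $T$ from a vertex of $e\cap S$ to a vertex of $e\cap\bar S$, and let $f$ be a step of this path that leads from $S$ to $\bar S$. Deleting $f$ separates the two ends of the path, so $e$ crosses $S_f$. Every edge of $H$ that contains both ends of $f$ crosses $S$, so $g(f)\le2|\delta(S)|$ by~\eqref{eq:g}. For $u\in S_f$ and $v\notin S_f$ we have $g(u,v)\le g(f)$, since otherwise $T-f+uv$ would be a heavier spanning tree. Therefore
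\[
|\delta(S_f)|\le\sum_{u\in S_f,\ v\notin S_f}\cd(u,v)\le\frac{n^2}{4}\,g(f)\le\frac{n^2}{2}\,|\delta(S)|.\qedhere
\]
\end{proof}

\subsection{Sampling from the Tree Cuts}

Algorithm~\ref{alg:sample} draws the same number of edges from each nonempty tree cut. It accepts an edge only from the smallest tree cut that the edge crosses.

\begin{algorithm}[htp]
\DontPrintSemicolon
\SetKwInOut{Input}{Input}
\Input{Oracles $\OVA$ and $\OED$ for $H$, and $0<\eps<1$.}
Compute $g$ and $T$ using $\OVA$, and let $L=\lceil3n^3/\eps^2\rceil$.\;
Query the sizes of the tree cuts, and list these cuts as $S_1,\dots,S_{n-1}$ so that their sizes satisfy $d_1\le\dots\le d_{n-1}$.\;
For each $i$ with $d_i>0$, draw $L$ edges from $\delta(S_i)$ using $\OED$. Keep, with weight $d_i/L$, each draw that crosses none of $S_1,\dots,S_{i-1}$.\;
\caption{Building a sparsifier of polynomial size}\label{alg:sample}
\end{algorithm}

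\begin{lemma}\label{lem:sample}
Algorithm~\ref{alg:sample} outputs $O(n^4/\eps^2)$ edges in $O(n^6/\eps^2)$ time. With probability at least $1-2\exp(-n)$, they form a $(1\pm\eps)$-sparsifier of $H$.
\end{lemma}

\begin{proof}
There are at most $nL$ draws, and testing one draw against all tree cuts takes $O(n^2)$ time. This dominates the cost of the first two steps.

Fix $S$, let $\mu=|\delta(S)|$, and let $X$ be the weight that crosses $S$ in the output. If $\mu=0$ then $X=0$, so assume $\mu>0$. Consider $e\in\delta(S)$, and let $S_i$ be the first tree cut that $e$ crosses. By Lemma~\ref{lem:tree}, this cut exists and $d_i\le n^2\mu/2$. The edge $e$ is kept exactly when it is drawn from $\delta(S_i)$, so its expected total weight is $L\cdot\frac{1}{d_i}\cdot\frac{d_i}{L}=1$.

Thus $\mathbb{E}X=\mu$, and $X$ is a sum of independent terms, one per draw, each lying in $[0,n^2\mu/(2L)]$. By Lemma~\ref{lem:chernoff},
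\[
\Pr(|X-\mu|>\eps\mu)\le2\exp\Big(-\frac{2\eps^2L}{3n^2}\Big)\le2\exp(-2n).
\]
A union bound over the $2^n$ sets $S$ finishes the proof.
\end{proof}

\subsection{Shrinking the Sample}

In this subsection, $G$ is an explicitly given weighted hypergraph on $V$, and $\delta(S)$ refers to $G$. Fix a prime $p$ with $n<p\le2n$, and let $\one_S\in\F_p^V$ be the indicator vector of $S$. Following~\cite{KPS24}, choose a vertex $v_e$ in each edge $e$ and set $a_e=\one_e-|e|\,\one_{\{v_e\}}\in\F_p^V$. Up to sign, $a_e\cdot\one_S$ is the number of vertices of $e$ that the cut $(S,\bar S)$ separates from $v_e$. This number is less than $p$, so
\begin{equation}\label{eq:cross}
e\in\delta(S)\quad\Longleftrightarrow\quad a_e\cdot\one_S\ne0\text{ in }\F_p.
\end{equation}
The \emph{span} of a set of edges means the linear span of their vectors.

\begin{algorithm}[htp]
\DontPrintSemicolon
\SetKwInOut{Input}{Input}
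\Input{A hypergraph $G$ with $m\ge2n$ edges and positive weights $w$.}
Sort the edges so that $w(e_1)\ge\dots\ge w(e_m)$. Let $k=\lfloor m/(2n)\rfloor$, and start with empty sets $B_1,\dots,B_k$ and $R$.\;
For $j=1,\dots,m$, add $e_j$ to the first $B_i$ whose span does not contain $a_{e_j}$. If there is no such $B_i$, add $e_j$ to $R$.\;
Choose independent uniform signs $\sigma(e)\in\{-1,1\}$ for $e\in R$, and set $\sigma(e)=0$ for $e\notin R$. If $\sigma(R)>0$, replace $\sigma$ by $-\sigma$.\;
Give each edge the weight $w'(e)=(1+\sigma(e))\,w(e)$, and delete the edges of weight $0$.\;
\caption{Removing a quarter of the edges}\label{alg:shrink}
\end{algorithm}

Algorithm~\ref{alg:shrink} puts an edge in $R$ only when every $B_i$ already spans its vector. So for each $e\in R$ and each $i$ we can fix coefficients, independent of $\sigma$, such that
\begin{equation}\label{eq:expand}
a_e=\sum_{b\in B_i}\lambda_{e,b}\,a_b,\qquad\text{with $\lambda_{e,b}=0$ unless $b$ comes before $e$.}
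\end{equation}
We first ignore the weights and show that the signs are balanced on every prefix of every cut. Write $\delta_t(S)=\delta(S)\cap\{e_1,\dots,e_t\}$ and $\eta=\sqrt{(\ln n)/k}$.

\begin{lemma}\label{lem:prefix}
With probability at least $1-8n^{-5}$, we have $|\sigma(\delta_t(S))|\le9\eta\,|\delta_t(S)|$ for all $S\subseteq V$ and all $t\le m$.
\end{lemma}

\begin{proof}
Replacing $\sigma$ by $-\sigma$ does not affect the claim, so we may treat the signs as independent. For $y\in\F_p^{B_i}$, let $|y|$ be the number of nonzero entries of $y$. Let $R_y$ be the list, in sorted order, of the edges $e\in R$ with $\sum_{b\in B_i}\lambda_{e,b}\,y_b\ne0$. Call $B_i$ \emph{good} if
\begin{equation}\label{eq:good}
|\sigma(F)|\le\eta|F|+4\eta k|y|
\end{equation}
for every $y\in\F_p^{B_i}$ and every prefix $F$ of $R_y$.

For $y=0$ the list is empty. For a fixed $y$ with $|y|=s\ge1$, Lemma~\ref{lem:walk} shows that some prefix violates~\eqref{eq:good} with probability at most $2\exp(-8\eta^2ks)=2n^{-8s}$. The vectors of $B_i$ are linearly independent, so $|B_i|\le n$, and there are at most $(np)^s\le n^{3s}$ such $y$. Hence $B_i$ fails to be good with probability at most $\sum_{s\ge1}2n^{-5s}\le4n^{-5}$. By Markov's inequality, with probability at least $1-8n^{-5}$ at least $k/2$ of the sets $B_i$ are good. Assume that this happens.

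Fix $S$ and $t$, and let $c=|\delta_t(S)|$. The good sets are disjoint, so one of them, say $B_i$, contains at most $2c/k$ edges of $\delta_t(S)$. For $b\in B_i$, put $y_b=a_b\cdot\one_S$ if $b$ is among the first $t$ edges, and $y_b=0$ otherwise. Then $|y|\le2c/k$ by~\eqref{eq:cross}. For every $e\in R$ among the first $t$ edges, \eqref{eq:expand} gives $\sum_{b\in B_i}\lambda_{e,b}\,y_b=a_e\cdot\one_S$. So by~\eqref{eq:cross}, the set $F=R\cap\delta_t(S)$ equals $R_y\cap\{e_1,\dots,e_t\}$, which is a prefix of $R_y$. Now~\eqref{eq:good} gives
\[
|\sigma(\delta_t(S))|=|\sigma(F)|\le\eta c+4\eta k\cdot\frac{2c}{k}=9\eta c.\qedhere
\]
\end{proof}

Since the edges are sorted by weight, the weighted statement follows by summing over prefixes.

\begin{lemma}\label{lem:shrink}
Algorithm~\ref{alg:shrink} outputs at most $3m/4$ edges in $O(mn^2\log m)$ time. With probability at least $1-8n^{-5}$, they form a $\big(1\pm18\sqrt{(n\ln n)/m}\big)$-sparsifier of $G$.
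\end{lemma}

\begin{proof}
We have $|R|\ge m-nk\ge m/2$, and at least half of $R$ is deleted. This gives the size bound.

An edge enters $B_{i+1}$ only if $B_i$ spans its vector, so the spans of $B_1,\dots,B_k$ are nested at all times. Step~2 can therefore place each edge by binary search. If we keep a basis of each span in echelon form, every test or insertion takes $O(n^2)$ time. This gives the time bound.

Finally, let $z_t=w(e_t)-w(e_{t+1})$ for $t<m$, and let $z_m=w(e_m)$. Then $z_t\ge0$ and $w(e_j)=\sum_{t\ge j}z_t$. On the event of Lemma~\ref{lem:prefix}, every $S$ satisfies
\[
|w'(\delta(S))-w(\delta(S))|=\Big|\sum_{t=1}^m z_t\,\sigma(\delta_t(S))\Big|\le9\eta\sum_{t=1}^m z_t\,|\delta_t(S)|=9\eta\,w(\delta(S)).
\]
Since $k\ge m/(4n)$, we have $9\eta\le18\sqrt{(n\ln n)/m}$.
\end{proof}

It remains to combine the two algorithms.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:sample} with parameter $\eps/4$. Then apply Algorithm~\ref{alg:shrink} repeatedly, as long as more than $M=(600/\eps)^2\,n\ln n$ edges remain. The output has at most $M=O(n\log n/\eps^2)$ edges.

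We start with $O(n^4/\eps^2)=O(n^3M)$ edges, so there are $O(\log n)$ rounds. Apply Lemma~\ref{lem:sample}, and apply Lemma~\ref{lem:shrink} to each round conditioned on its input. The probability that any of these steps fails is at most $2\exp(-n)+O(n^{-5}\log n)=O(n^{-4})$.

Suppose that none fails. Number the rounds backwards from the last as $j=0,1,2,\dots$. Round $j$ starts with more than $(4/3)^jM$ edges, so its relative error is at most $\frac{18\eps}{600}(3/4)^{j/2}$. Since $\sum_{j\ge0}(3/4)^{j/2}<8$, these errors sum to less than $\eps/4$. Together with the error of Algorithm~\ref{alg:sample}, the sum is at most $\eps/2$. So each cut is multiplied in total by a factor between $1-\eps/2$ and $\exp(\eps/2)\le1+\eps$.

Only Algorithm~\ref{alg:sample} uses the oracles. It calls $\OVA$ on the singletons, the pairs, and the tree cuts, and it calls $\OED$ at most $nL=O(n^4/\eps^2)$ times. The number of edges falls geometrically from round to round, so Lemmas~\ref{lem:sample} and~\ref{lem:shrink} bound the total time by $O(n^6\eps^{-2}\log(n/\eps))$.
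\end{proof}

\section{Weighted Hypergraphs}\label{sec:weighted}

The result of~\cite{CKN21} also covers a hypergraph with positive weights $w$, provided that $\OVA$ reports $w(\delta(S))$ and $\OED$ returns each $e\in\delta(S)$ with probability $w(e)/w(\delta(S))$. Theorem~\ref{thm:main} holds in this model with the same algorithm and the same bounds. Read every cut size and every co-degree as a total weight. Then~\eqref{eq:g} and Lemma~\ref{lem:tree} hold with the same proofs. In Lemma~\ref{lem:sample}, the expected total weight of $e$ becomes $L\cdot\frac{w(e)}{d_i}\cdot\frac{d_i}{L}=w(e)$, as required. Algorithm~\ref{alg:shrink} already allows arbitrary positive weights.

\section{Concluding Remarks}\label{sec:conclusions}

The sublinear time theorem of Chen, Khanna, and Nagda follows from two elementary facts. The cuts of a maximum spanning tree of estimated co-degrees control the share of each edge in every cut, and the values of a cut on a greedy basis determine the lighter edges that cross it among those not set aside. The resulting algorithm needs only two rounds of queries, since the values of singletons and pairs determine every later query. It still draws $O(n^4/\eps^2)$ edges in order to keep $O(n\log n/\eps^2)$. It would be interesting to know how far this gap can be narrowed within two rounds.

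\end{document}
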